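\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\plog}{polylog}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Inf}{\mathrm{inf}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\mie}{\textsc{MinInfEdge}}
\newcommand{\minode}{\textsc{MinInfNode}}

\begin{document}

\title{A Sharp Computational Threshold for Controlling Epidemic Spread on Random Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \mie{} problem we delete edges of a contact network, subject to a budget, so as to minimize the expected size of an SIR outbreak. Babay, Dinitz, Srinivasan, Tsepenekas and Vullikanti gave a bicriteria approximation for Chung-Lu networks when the transmission probability $p$ is below the epidemic threshold, and asked how far $p$ can be raised. We show that the answer is the Kesten--Stigum value $1/\sqrt d$, where $d$ is the branching number of the network and $1/d$ is the epidemic threshold.

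If $p^2d<1$ and expected degrees are at most polylogarithmic, a polynomial-time algorithm exceeds the budget by a polylogarithmic factor and achieves a $(1+\epsilon)$-optimal outbreak, for arbitrary costs and seeds. The comparison is with the optimum at a transmission probability that is larger by a factor $1+1/\plog n$, and hence with the true optimum for all $p$ outside a set of vanishing measure. If $p^2d>1$, then under the randomized Exponential Time Hypothesis there is no $(n^{c/\log\log n},n^c)$-approximation on these random networks, even with the same slack. For power laws with exponent $2<\beta\le3$ the lower bound holds at every constant $p\in(0,1)$.
\end{abstract}

\section{Introduction}

A basic task in computational epidemiology is to decide which contacts to suspend when only a limited amount of social distancing is affordable. In the SIR model, an infected person passes the disease along each incident edge $e$ independently with probability $p_e$. Equivalently, each edge is \emph{open} with probability $p_e$, and the outbreak consists of the vertices joined to the initial cases by open paths.

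When all $p_e=1$ this is a cut problem, with constant-factor bicriteria approximations \cite{HKPS}. Babay et al.\ \cite{BDSTV} treated $p_e<1$. Their main result loses a factor $O(\log n)$ in the budget and $1+\epsilon$ in the outbreak, provided that the expected number of open paths is polynomial. They verified this condition for Chung-Lu power-law graphs with exponent $\beta>3$ when $p$ is below a small constant. They asked for a better bound on $p$, for deterministic conditions on the network that allow efficient algorithms, and what happens at $\beta=3$.

Above the epidemic threshold the expected number of open paths is exponential. Their method therefore stops at the point where one case can cause a large epidemic. We show that the problem stays tractable well beyond that point, and we determine where it becomes hard.

\subsection{Formal Problem Definition}

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices, costs $c_e\ge0$, and a nonempty set $I_0$ of seeds. Let $G(\vec p)$ be the random subgraph of open edges. For $F\subseteq E$, let $\Inf(\vec p,F)$ be the expected number of vertices connected to $I_0$ in $G(\vec p)-F$. We write $p$ in place of $\vec p$ when all entries equal $p$. Logarithms are natural, and $\plog n$ means $(\log n)^{O(1)}$.

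\paragraph{The \mie{} Problem:} Given a budget $B$, minimize $\Inf(\vec p,F)$ subject to $c(F)=\sum_{e\in F}c_e\le B$. The optimum $\OPT(\vec p)$ lies in $[1,n]$ and is nondecreasing in $\vec p$. A set $F$ is an \emph{$(\alpha_1,\alpha_2)$-approximation} if $c(F)\le\alpha_1B$ and $\Inf(\vec p,F)\le\alpha_2\OPT(\vec p)$.

\paragraph{Random Models for Networks:} In the Chung-Lu model each vertex has a weight $w_v\ge1$. With $W=\sum_vw_v$, each pair $uv$ is an edge independently with probability $\min\{1,w_uw_v/W\}$. We assume that the weights can be computed in time polynomial in $n$. The \emph{branching number} is
\[
d=\lim_{T\to\infty}\ \liminf_{n\to\infty}\ \frac1W\sum_{v:\,w_v\le T}w_v^2 .
\]
We call the weights \emph{light-tailed} if $w_{\max}\le\plog n$ and $W^{-1}\sum_vw_v^2\to d\in(1,\infty)$. The epidemic threshold is then $p=1/d$ \cite{BJR}. Examples are the Erd\H{o}s--R\'enyi graph $G(n,d/n)$, and a fixed power law with $\beta>3$ truncated at any polylogarithmic weight. A power law with $2<\beta\le3$ and $w_{\max}\to\infty$ has $d=\infty$.

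The graph is drawn first. Costs, seeds and budget may then depend on it arbitrarily. The expectation in $\Inf$ is over the disease only.

\subsection{Contributions and Outline}

Our two main theorems locate a computational phase transition at $p^2d=1$.

\begin{theorem}\label{thm:pos}
Let the weights be light-tailed and fix $p$ with $p^2d<1$. Let $\epsilon\ge1/\plog n$ and $1/\plog n\le\eta\le1/\log n$. There is a randomized polynomial-time algorithm for which, with probability $1-o(1)$, the graph $G$ has the following property. For all costs, seeds and budgets, and all $\vec p$ with entries at most $p$, the algorithm returns with probability $1-o(1)$ a set $F$ with
\[
c(F)\le B\cdot\plog n\qquad\text{and}\qquad\Inf(\vec p,F)\le(1+\epsilon)\,\OPT\big((1+\eta)\vec p\big).
\]
\end{theorem}

The slack $\eta$ matters only near a sharp jump of the optimum, and such jumps are rare.

\begin{corollary}\label{cor:generic}
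Fix also $A>0$. For every instance on such a graph, the algorithm with suitable parameters is a $(\plog n,1+\epsilon)$-approximation at every uniform transmission probability in $(0,p]$, apart from an instance-dependent set of measure at most $(\log n)^{-A}$.
\end{corollary}

The randomized Exponential Time Hypothesis (ETH) says that 3SAT on $\nu$ variables has no bounded-error algorithm with running time $2^{o(\nu)}$ \cite{IP}.

\begin{theorem}\label{thm:neg}
Take any weights, and fix a rational $p<1$ with $p^2d>1$, where $d=\infty$ is allowed. Under the randomized ETH there is $c>0$ for which no randomized polynomial-time algorithm does the following: with probability $1-o(1)$ over $G$, it gives an $(n^{c/\log\log n},n^c)$-approximation for all costs, seeds and budgets at uniform probability $p$. This holds even if the outbreak is compared with $\OPT((1+1/\log n)p)$.
\end{theorem}

By monotonicity the hard instances stay hard on an interval of probabilities of length $p/\log n$. So the conclusion of Corollary~\ref{cor:generic} also fails above the threshold. For power laws with $2<\beta\le3$ and $w_{\max}\to\infty$, including the boundary case $\beta=3$, every constant $p\in(0,1)$ is hard.

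\paragraph{Why the threshold is $1/\sqrt d$:} A ball of radius $\ell$ has about $d^\ell$ vertices, and an outbreak from its center reaches about $(pd)^\ell$ of them. Two outbreaks meet once both have size about $\sqrt n$. If $p^2d>1$, this happens while the balls still occupy a polynomially small fraction of $G$. There is then room for polynomially many disjoint reliable connections, and costs can be used to arrange them into any network we like. If $p^2d<1$, we show that every subnetwork that sustains an epidemic produces outbreaks of size $n/\plog n$. Only polylogarithmically many of these fit in the graph.

Section~\ref{sec:paths} proves this under three deterministic conditions on $G$. It then deduces that, whichever edges are deleted, connected vertices are at polylogarithmic distance once the probabilities are raised slightly. Section~\ref{sec:pos} uses this to round the linear program of \cite{BDSTV}, and checks the conditions for Chung-Lu graphs. Section~\ref{sec:neg} proves Theorem~\ref{thm:neg}. Appendix~\ref{app:node} extends the algorithm to vaccination. We do not optimize the powers of $\log n$, and $n$ is assumed large throughout.

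\subsection{Further Related Work}

The paper \cite{BDSTV} also gives an $(O(1),O(1))$-approximation for unit costs when $p$ times the minimum cut is at least $9\log n$, and an $(O(n^{2/3}),O(n^{2/3}))$-approximation in general. To our knowledge, no subpolynomial bicriteria guarantee was known on supercritical sparse random networks. Yi et al.\ \cite{YSPJ} give conditions under which the objective is nearly supermodular on Erd\H{o}s--R\'enyi graphs and block models. For blocking vertices in worst-case networks, NP-hardness \cite{XZ} and data-dependent guarantees \cite{WW} are known.

The non-backtracking spectral radius gives a lower bound on the percolation threshold of any graph \cite{KNZ,HP}. Lemma~\ref{lem:key} is a quantitative converse that holds for all subgraphs of our networks at once. Converses in other settings appear in \cite{Nach,CMW}. The condition $p^2d<1$ comes from branching processes \cite{KS} and also governs community detection \cite{BLM}. On a regular tree it is the $L^2$ boundedness condition studied by Hutchcroft \cite{Hut}. Lemma~\ref{lem:double} adapts a doubling argument of Kozma and Nachmias \cite{KN}.

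Our reduction uses a version of the vertex-cover gadget of Baier et al.\ \cite{Baier} for length-bounded cuts. It combines this with error reduction in the spirit of Moore and Shannon \cite{MS}, and with self-composition as in \cite{KMR}.

\section{Counting Paths in Tree-Like Networks}\label{sec:paths}

\begin{definition}
Let $d>1$ and $C\ge2$ be constants, and let $2\le K\le\plog n$. The graph $G$ is \emph{$d$-tree-like} if:
\begin{itemize}
\item[(T1)] for every $\ell$, every ball of radius $\ell$ has at most $Kd^\ell$ vertices;
\item[(T2)] for every integer $r\ge1$, every set $S$ with $|S|\le n/(KC^r)$ spans at most $(1+1/r)|S|$ edges;
\item[(T3)] at most $\sqrt n$ vertices lie on cycles of length at most $(\log n)/C$.
\end{itemize}
\end{definition}

In this section $G$ is $d$-tree-like, and $\bar p,\theta$ are constants with $\bar p\sqrt d<\theta<1$. A vector $\vec q$ is \emph{admissible} if its entries lie in $[0,\bar p]$. Zero entries represent deleted edges. All bounds are uniform over admissible vectors. We fix $1/\plog n\le\eta\le1/\log n$ and put
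\[
\lambda=1+\eta/2,\qquad R_0=\lceil20\eta^{-1}\log n\rceil .
\]

By a \emph{walk} we always mean a non-backtracking walk, one that never immediately reverses an edge. Paths are simple. The weight $q(\gamma)$ of a walk is the product of $q_e$ over its steps. Let $A_\ell(u,v)$ be the total weight of the walks of length $\ell$ from $u$ to $v$, and let $S_R=\sum_{\ell=0}^RA_\ell$. These matrices are symmetric and nonnegative, and $A_{i+j}\le A_iA_j$ entrywise. We write $\|\cdot\|$ for the Euclidean norm and its operator norm. By submultiplicativity, $\rho(\vec q)=\lim_\ell\|A_\ell\|^{1/\ell}$ exists and $\|A_\ell\|\ge\rho(\vec q)^\ell$. Also $\rho(t\vec q)=t\rho(\vec q)$. Let $\Pi_U$ be the coordinate projection onto $U\subseteq V$, and let $\delta_v$ be the unit vector at $v$.

The first lemma is the only place where we use $\bar p^2d<1$.

\begin{lemma}\label{lem:small}
There are $K_1=\plog n$ and a constant $C_1$ such that, for $0\le\ell\le\sqrt{\log n}$:
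\begin{itemize}
\item[(a)] $\|A_\ell\Pi_U\|\le K_1\theta^\ell$ whenever $|U|\le n/(K_1C_1^\ell)$;
\item[(b)] every row sum of $A_\ell$ is at most $K_1C_1^\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $C_1=dC^2$ and let $K_1$ be a large constant times $K^2$. We may assume $\ell\ge1$. Walks of length $\ell$ that end in $U$ stay in the set $S$ of vertices within distance $\ell$ of $U$. By (T1), $|S|\le n/(KC^{2\ell})$. By (T2), every $S'\subseteq S$ spans at most $\frac{2\ell+1}{2\ell}|S'|$ edges.

Hall's theorem now gives a fractional matching of the edges of $G[S]$ to their endpoints, in which each edge has total value $\frac{2\ell}{2\ell+1}$ and each vertex at most $1$. Write it as the average of a random integral matching. By a union bound, any fixed walk of length $\ell$ in $G[S]$ uses only matched edges with probability at least $1/2$.

Orient each matched edge away from the vertex to which it is matched, and let $P$ be the adjacency matrix of this orientation. Out-degrees are at most $1$. So once a walk on matched edges takes a step against the orientation, all its later steps are against the orientation too. The matrix counting such walks is therefore entrywise at most $\sum_{i=0}^\ell P^i(P^{\mathsf T})^{\ell-i}$. The $0/1$ matrix $P^i$ has at most one $1$ in each row and, by (T1), at most $Kd^i$ in each column. Hence $\|P^i\|\le(Kd^i)^{1/2}$. Averaging over the matching gives
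\[
\|A_\ell\Pi_U\|\le2(\ell+1)K(\bar p\sqrt d)^\ell ,
\]
which proves (a). For (b), apply this bound with $U=\{v\}$. The vector $A_\ell\delta_v$ has at most $Kd^\ell$ nonzero entries, so Cauchy--Schwarz bounds its sum.
\end{proof}

We record two consequences. Fix $s=O(\log\log n)$ with $K_1\theta^s\le1/2$, and let $r=K_1C_1^s=\plog n$. A vector $f\ge0$ has at most $n/r$ entries above $r\|f\|_1/n$, and its other entries have norm at most $\sqrt{r/n}\,\|f\|_1$. Apply (a) to the first part and $\|A_s\|\le r$ to the second. With $K_2=r^{3/2}$, this gives the Nash-type inequality
\begin{equation}\label{eq:nash}
\|A_sf\|\le\tfrac12\|f\|+K_2\|f\|_1/\sqrt n .
\end{equation}
Next, let $\sigma_\ell$ be the maximum over $v$ of $\sum q(\gamma)^2$, summed over walks of length $\ell$ from $v$. This sequence is submultiplicative, and $\sigma_\ell\le\max_v\|A_\ell\delta_v\|^2\le K_1^2\theta^{2\ell}$ for $\ell\le s$. Hence for every $v$,
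\begin{equation}\label{eq:Q}
\sum_{\gamma\text{ starting at }v}q(\gamma)^2\le Q:=2sK_1^2 .
\end{equation}

\begin{lemma}\label{lem:double}
If $\vec q$ is admissible and $\rho(\vec q)\le1$, then $\|S_R\|\le6QR$ for every $R\ge1$.
\end{lemma}

\begin{proof}
Concatenate two walks of length at most $R$, and cancel the longest walk $\beta$ that the first traverses at its end and the second retraces at its start. What remains is a walk $\gamma$ of length at most $2R$. The product of the two original weights is $q(\gamma)q(\beta)^2$. The original pair is determined by $\gamma$, a position on $\gamma$, and $\beta$. By \eqref{eq:Q}, $S_R^2\le(2R+1)QS_{2R}$ entrywise. Thus $\|S_R\|^2\le3RQ\|S_{2R}\|$, and $a_R=\|S_R\|/(6QR)$ satisfies $a_{2R}\ge a_R^2$. If some $a_R>1$, then $\|S_{2^jR}\|$ grows exponentially in $2^j$. This contradicts $\rho(\vec q)\le1$.
\end{proof}

The next lemma shows that even slight exponential growth of the walk count produces an almost linear outbreak.

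\begin{lemma}\label{lem:key}
There is $\delta=1/\plog n$ with the following property. If $\vec p$ is admissible and $\rho(\vec p)\ge\lambda$, then for some vertex $u$, the ball of radius $R_0$ around $u$ in $G(\vec p)$ has at least $\delta n$ vertices with probability at least $\delta$.
\end{lemma}

\begin{proof}
After scaling $\vec p$ down, we may assume $\vec p=\lambda\vec q$ with $\rho(\vec q)=1$. All weights and matrices below refer to $\vec q$. Put $M=6QR_0$. By Lemma~\ref{lem:double}, $1\le\|A_\ell\|\le\|S_{R_0}\|\le M$ for $\ell\le R_0$. Let $R\in[\log n,R_0]$ be an integer that we choose at the end. The quantities $D$ and $K_3$ below do not depend on it.

\emph{Step 1: removing exceptional vertices.} Let $f\ge0$ be a unit vector with $\langle f,A_Rf\rangle\ge1$. Choose $s'=O(\log\log n)$ with $K_1\theta^{s'}\le1/(2(R_0+1)M^2)$. Let $U$ consist of the vertices in (T3), those with $f(v)>D/\sqrt n$, and those with $(S_{R_0}\one)(v)>D$. For a suitable $D=\plog n$,
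\[
|U|\le\sqrt n+(1+M^2)n/D^2\le n/(K_1C_1^{s'}).
\]
The walks whose vertex at position $i$ lies in $U$ contribute at most $\langle\Pi_UA_if,\Pi_UA_{R-i}f\rangle$ to $\langle f,A_Rf\rangle$. Let $j=\max\{i,R-i\}\ge s'$. Lemma~\ref{lem:small}(a) gives
\[
\|\Pi_UA_jf\|\le\|\Pi_UA_{s'}\|\,\|A_{j-s'}\|\le K_1\theta^{s'}M,
\]
and the other factor has norm at most $M$. Summing over $i$, the walks that meet $U$ contribute at most $1/2$. Outside $U$ we have $f\le D/\sqrt n$. So the total weight $Z$ of the walks of length $R$ in $G'=G-U$ satisfies
\begin{equation}\label{eq:Z}
Z\ge n/(2D^2).
\end{equation}

\emph{Step 2: closed walks.} Let $A'_\ell$ be the walk matrices of $G'$. Their row sums are at most $D$ for $\ell\le R_0$. By \eqref{eq:nash}, $\|A'_{\ell+s}\delta_v\|\le\frac12\|A'_\ell\delta_v\|+K_2D/\sqrt n$. Induction gives
\[
\|A'_\ell\delta_v\|\le2D\big(2^{-\ell/s}+K_2/\sqrt n\big)\qquad(\ell\le R_0).
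\]
For $m\le2R_0$ it follows that
\begin{equation}\label{eq:trace}
\tr A'_m\le\sum_v\|A'_{\lfloor m/2\rfloor}\delta_v\|\,\|A'_{\lceil m/2\rceil}\delta_v\|=O(D^2)\big(n2^{-m/s}+K_2^2\big).
\end{equation}
Moreover $\tr A'_m=0$ for $1\le m\le(\log n)/C$, since a closed walk of positive length contains a cycle.

\emph{Step 3: distinct endpoints.} Call a walk of length $R$ in $G'$ \emph{solitary} if it is an open path, and no other open path of length $R$ in $G'$ has the same start and end. The number $X$ of solitary walks is at most the number of ordered pairs at distance at most $R$ in $G(\vec p)$.

A walk that is not a path consists of a closed walk and two tails. Such walks therefore have total weight at most $RD^2\sum_{m=1}^R\tr A'_m$.

A path $\gamma$ is open with probability $\lambda^Rq(\gamma)$. If it is open but not solitary, there is an open \emph{detour}: a path $\beta$ of length at most $R$ that joins two distinct vertices of $\gamma$ and shares no edge or other vertex with it. Given that $\gamma$ is open, a fixed detour is open with probability $\lambda^{|\beta|}q(\beta)$. The union of $\gamma$ and $\beta$ is a cycle of some length $m\le2R$ with two tails. There are at most $R^2$ choices for the positions of the ends of $\beta$ on $\gamma$. For each choice and each $m$, the sum of $q(\gamma)q(\beta)$ is at most $D^2\tr A'_m$. A union bound gives
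\[
\mathbb E X\ge\lambda^R\Big(Z-2R^2D^2\sum_{(\log n)/C<m\le2R}\lambda^{\min\{m,R\}}\tr A'_m\Big).
\]
Since $\eta\le1/\log n$, we have $\lambda\le2^{1/(2s)}$. By \eqref{eq:trace}, the subtracted term is at most
\[
K_3\lambda^R+ne^{-\Omega(\log n/\log\log n)}
\]
for some $K_3=\plog n$. Let $R$ be the largest integer with $\lambda^R\le n/(8D^2K_3)$. It lies in $[\log n,R_0]$, because $\eta/3\le\log\lambda\le\eta/2$. Now \eqref{eq:Z} gives $\mathbb EX\ge\lambda^Rn/(4D^2)\ge2\delta n^2$ for some $\delta=1/\plog n$. So some ball of radius $R_0$ has expected size at least $2\delta n$. Its size never exceeds $n$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:short}
There is $L=\plog n$ with the following property. Let $\vec p$ be admissible and $H=G(\vec p)$. Obtain $H^-$ by keeping each edge of $H$ independently with probability $1-\eta$. With probability at least $1-n^{-3}$, any two vertices that are connected in $H^-$ are at distance at most $L$ in $H$.
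\end{theorem}

\begin{proof}
Start with $V_0=V$, and let $\vec p_j$ be $\vec p$ restricted to the edges inside $V_j$. If $\rho(\vec p_j)<\lambda$, stop. Otherwise apply Lemma~\ref{lem:key} to $\vec p_j$ to obtain a vertex $u_j$. Reveal the ball $B_j$ of radius $R_0$ around $u_j$ in $H[V_j]$, and put $V_{j+1}=V_j\setminus B_j$. This exposes only edges with an endpoint in $B_j$. The edges inside $V_{j+1}$ thus keep their original independent distribution.

Given the past, each round removes at least $\delta n$ vertices with probability at least $\delta$. This can happen at most $1/\delta$ times. Hence the process stops within $J=(\lfloor1/\delta\rfloor+1)\lceil5\delta^{-1}\log n\rceil$ rounds, except with probability $(1/\delta+1)n^{-5}$.

Let $V_*$ be the final set and $\vec p_*$ the final vector. Apply Lemma~\ref{lem:double} to $\vec p_*/\lambda$. The conditional expected number of paths of length $R_0$ in $H^-[V_*]$ is at most
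\[
n\cdot6QR_0\big((1-\eta)\lambda\big)^{R_0}\le6nQR_0e^{-\eta R_0/2}\le n^{-4}.
\]
Suppose that there are at most $J$ rounds and no such path. Follow any path of $H^-$. On entering a ball $B_j$, jump through $u_j$ to the last vertex of the path in $B_j$, using at most $2R_0$ edges of $H$. There are at most $J$ jumps. Each of the at most $J+1$ other stretches has its interior in $V_*$, so it has at most $R_0+1$ edges. Take $L=(J+1)(3R_0+1)$.
\end{proof}

\section{A Positive Result When $p^2d<1$}\label{sec:pos}

\subsection{A Deterministic Rounding of the SAA Program}

\begin{theorem}\label{thm:det}
If $p^2d<1$, the guarantee of Theorem~\ref{thm:pos} can be achieved on every $d$-tree-like graph.
\end{theorem}

\begin{proof}
We may assume $\epsilon\le1/2$. Fix $\bar p\in(p,1/\sqrt d)$, so that $\vec p^{\,+}=(1+\eta)\vec p$ is admissible. Let $L$ come from Theorem~\ref{thm:short}, with $\eta/(1+\eta)$ in place of $\eta$. Draw $N=\lceil n^4/\epsilon^2\rceil$ independent samples $G_1,\dots,G_N$ of $G(\vec p^{\,+})$, and solve the sample-average approximation (SAA) program of \cite{BDSTV}:
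\begin{align*}
\min\ &\frac1N\sum_{j,v}(1-y_{vj})\quad\text{subject to}\\
&\sum_{e\in P}x_e\ge y_{vj}\quad\text{for all $j$, $v$ and all paths $P$ from $I_0$ to $v$ in $G_j$},\\
&\sum_ec_ex_e\le B,\qquad x_e,y_{vj}\in[0,1].
\end{align*}
Shortest-path computations provide a separation oracle, so this takes polynomial time. Return $F_0=\{e:x_e\ge\epsilon/L\}$. Its cost is at most $LB/\epsilon$.

Let $h(F)$ be the expected number of vertices within distance $L$ of $I_0$ in $G(\vec p^{\,+})-F$. Theorem~\ref{thm:short}, applied with the entries in $F$ set to zero, shows that
\[
\Inf(\vec p,F)\le h(F)+n^{-2}\qquad\text{for every }F.
\]
Let $F^*$ be optimal for $\vec p^{\,+}$. By Lemma~\ref{lem:chernoff} and a union bound, with probability $1-o(1)$ the sample averages for $\Inf(\vec p^{\,+},F^*)$ and for all $2^{|E|}$ values $h(F)$ have additive error at most $\epsilon$. The value of the program is then at most $\OPT(\vec p^{\,+})+\epsilon$. If $v$ is within distance $L$ of $I_0$ in $G_j-F_0$, then $y_{vj}\le\epsilon$. Therefore
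\[
h(F_0)-\epsilon\le\frac{\OPT(\vec p^{\,+})+\epsilon}{1-\epsilon}.
\]
Since $\OPT\ge1$, we get $\Inf(\vec p,F_0)\le(1+O(\epsilon))\OPT(\vec p^{\,+})$. Rescaling $\epsilon$ finishes the proof.
\end{proof}

\subsection{The Chung-Lu Random Graph Model}

\begin{lemma}\label{lem:CL}
For light-tailed weights and any constant $d'>d$, the graph $G$ is $d'$-tree-like with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Take $C=16d'$, and let $K$ be a large constant times $w_{\max}^2\log n$.

(T1) Explore from a vertex by breadth-first search, and let $Y_\ell$ be the total weight at distance $\ell$. Given the first $\ell$ levels, $Y_{\ell+1}$ is a sum of independent variables in $[0,w_{\max}]$ with mean at most $(d+o(1))Y_\ell$. Let $K'$ be a large constant times $w_{\max}\log n$. If $Y_\ell\le K'd'^\ell$, then $Y_{\ell+1}\le K'd'^{\ell+1}$ except with probability $n^{-3}$, by Lemma~\ref{lem:chernoff}. Take a union bound over the starting vertex and $\ell\le n$, and sum over the levels.

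(T2) A minimal violating set for $r$ induces a graph of minimum degree at least $2$, with $k$ vertices and $k+j$ edges, where $k<rj$. A given such graph on a set $S$ is present with probability at most $W^{-k-j}w_{\max}^{2j}\prod_{v\in S}w_v^2$. There are at most $(ek/2)^{k+j}$ of them on $S$. Also $\sum_{|S|=k}\prod_{v\in S}w_v^2\le(ed'W/k)^k$. As $W\ge n$ and $k\le n/(KC^r)$, their expected number is at most
\[
(4d')^{k}\Big(\frac{2kw_{\max}^2}{n}\Big)^j\le\Big(\frac{4^{-r}}{\log n}\Big)^j .
\]
The sum over $r,j\ge1$ and $k<rj$ is $O(1/\log n)$.

(T3) The expected number of vertices on cycles of length $m$ is at most $d'^m$. The sum over $m\le(\log n)/C$ is $O(n^{1/4})$, so Markov's inequality applies.
\end{proof}

Theorem~\ref{thm:pos} follows from Theorem~\ref{thm:det} and Lemma~\ref{lem:CL}, with $d<d'<1/p^2$.

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
The function $\psi(u)=\log\OPT(e^u)$ is nondecreasing, with values in $[0,\log n]$. Hence $\int_{-\infty}^{\log p}(\psi(u+\eta)-\psi(u))\,du\le\eta\log n$. The set of $u$ for which $\OPT((1+\eta)e^u)>(1+\epsilon)\OPT(e^u)$ thus has measure at most $\eta\log n/\log(1+\epsilon)$. The map $u\mapsto e^u$ does not increase measure when $u<0$. Choose $\eta=1/\plog n$ small enough, apply Theorem~\ref{thm:pos}, and rescale $\epsilon$.
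\end{proof}

\section{A Negative Result When $p^2d>1$}\label{sec:neg}

We first build hard two-terminal networks. We then show that costs can make a random graph simulate any sufficiently small network.

\subsection{Hard Two-Terminal Networks}

A \emph{network} $\cN$ is a multigraph with terminals $s,t$ and a budget $B$. Each edge has a cost in $\{1,\infty\}$ and an \emph{intensity} $\mu_e>0$. At \emph{rate} $a$, edges are open independently with probabilities $1-e^{-a\mu_e}$. Fix a constant $\kappa\in(0,1]$.
\begin{itemize}
\item $\cN$ is \emph{$\delta$-complete} if deleting some set of cost at most $B$ leaves $s,t$ connected with probability at most $\delta$ at rate $1$.
\item $\cN$ is \emph{$\alpha$-sound} if deleting any set of cost less than $\alpha B$ leaves $s,t$ connected with probability at least $1/2$ at rate $\kappa$.
\end{itemize}
We use the following consequence of the PCP theorem \cite{Has}. There are constants $0<\tau_1<\tau_2<1$ and a polynomial-time reduction from 3SAT to graphs $X$ with this property. If $X$ has $N$ vertices, its vertex cover number $\tau(X)$ is at most $\tau_1N$ for satisfiable formulas and at least $\tau_2N$ otherwise.

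\begin{lemma}\label{lem:network}
There is a constant $g\in(1,2)$ with the following property. Given $X$ with $N$ large, and $k\ge1$, we can construct in time $N^{O(k)}$ a network of size $N^{O(k)}$ with intensities between $N^{-O(k)}$ and $O(1)$. It is $N^{-k}$-complete if $\tau(X)\le\tau_1N$, and $g^k$-sound if $\tau(X)\ge\tau_2N$.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ with $g=(1-\gamma)^4(1+\tau_2)/(1+\tau_1)>1$. Let $\Lambda$ be a large constant depending on $\gamma$ and $\kappa$, and let $q=N^{-20}$. We use two operations that combine copies of a network $\cN$ with budget $B$. In the soundness arguments $\cN$ is $\alpha$-sound. A copy is \emph{broken} if the deleted set spends at least $\alpha B$ on it.

\emph{The star operation} has a parameter $m\ge\Lambda$. Take vertices $s,t,o,z_1,\dots,z_m$, and put a copy of $\cN$ between $o$ and each $z_i$. Add edges $sz_i$ and $z_it$ of infinite cost and intensity $\Lambda/m$. The new budget is $mB$.

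Every route from $s$ to $t$ has the form $sz_it$ or $sz_ioz_jt$ with $i\ne j$. So if $\cN$ is $\delta$-complete, the star is $\Lambda^2(\delta^2+1/m)$-complete. A set of cost less than $(1-\gamma)\alpha mB$ leaves more than $\gamma m$ copies unbroken. Each of these independently connects $s$ to $o$ with probability at least $\kappa\Lambda/(4m)$. Thus $s$ fails to reach $o$ with probability at most $e^{-\gamma\kappa\Lambda/4}\le1/4$, and likewise for $t$. The star is therefore $(1-\gamma)\alpha$-sound.

\emph{The cover operation} uses two kinds of arcs, both undirected. A \emph{short arc} is a copy of $\cN$ in series with an infinite-cost edge of intensity $q$. A \emph{long arc} is an infinite-cost edge of intensity $q^2$. A gadget has vertices $v',v''$ for each vertex $v$ of $X$, with short arcs $sv'$, $v'v''$, $v''t$ and long arcs $sv'$, $v''t$. We call $v'v''$ the \emph{middle} arc of $v$, and the other two short arcs its \emph{outer} arcs. For each edge $uv$ of $X$, in one fixed order, add a long arc $u'v''$. Place $m=\lceil\Lambda q^{-4}\rceil$ gadgets in parallel between $s$ and $t$. The new budget is $m(1+\tau_1)NB$.

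Suppose that $\cN$ is $q^2$-complete and that $S$ is a vertex cover of size at most $\tau_1N$. In every gadget, apply the solution for $\cN$ to both outer arcs of each $v\in S$ and to the middle arc of each $v\notin S$. This fits the budget. Assign length $3$ to these treated arcs, $1$ to the other short arcs, and $2$ to long arcs. An arc of length $j$ conducts with probability at most $q^j$.

Every $s$--$t$ path has length at least $5$. Indeed, its number of arcs is odd, so a shorter path would have the form $su'v''t$, with no treated arc and at most one long arc. If $u=v$, it uses the middle arc and an outer arc of $v$, one of which is treated. If $u\ne v$, it uses outer arcs of both ends of the edge $uv$, and again one is treated. A gadget has at most $(3N)^i$ paths from $s$ with $i$ arcs. So the connection probability is at most
\[
m\sum_{i\ge3}(3N)^iq^{\max\{i,5\}}=O(N^5q)\le q^{2/3}.
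\]

Suppose instead that $\tau(X)\ge\tau_2N$, and give all short arcs length $1$. Consider a gadget in which every $s$--$t$ path of length at most $4$ meets a broken copy. For each $v$, the middle arc or both outer arcs are broken. The vertices with a broken outer arc form a vertex cover, and each of them has at least two broken arcs. Hence this gadget has at least $(1+\tau_2)N$ broken copies. A set of cost less than $(1-\gamma)m(1+\tau_2)N\alpha B$ therefore leaves an unbroken path of length at most $4$ in more than $\gamma m$ gadgets. Each such path conducts at rate $\kappa$ with probability at least $(\kappa/4)^3q^4$. All of them fail with probability at most $e^{-\gamma\Lambda(\kappa/4)^3}\le1/2$. So the operation multiplies soundness by $(1-\gamma)(1+\tau_2)/(1+\tau_1)$.

\emph{The construction.} Start with one edge of cost $1$ and intensity $1/\kappa$, with $B=1$. This network is $0$-complete and $1$-sound. A round consists of two star operations with $m=q^{-3}$, followed by a cover operation. When $\tau(X)\le\tau_1N$, completeness changes during a round as
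\[
q^{2/3}\ \to\ O(q^{4/3})\ \to\ O(q^{8/3})\le q^2\ \to\ q^{2/3}.
\]
Perform $k$ rounds. Then put $\delta_0=q^{2/3}$ and $\delta_{i+1}=2\Lambda^2\delta_i^2$, and apply stars with $m=\lceil\delta_i^{-2}\rceil$ for $0\le i<\lceil\log_2k\rceil$. Since $2\Lambda^2\delta_i=(2\Lambda^2\delta_0)^{2^i}$, these stars reduce the completeness error below $N^{-k}$ and multiply the size by $N^{O(k)}$. There are at most $3k$ stars in total, so the final soundness is at least $g^k$ when $\tau(X)\ge\tau_2N$.
\end{proof}

\subsection{Simulating a Network in a Random Graph}

\begin{lemma}\label{lem:embed}
Let $p<1$ and $p^2d>1$, and put $p^+=(1+1/\log n)p$. There are constants $\kappa,c_0>0$ with the following property. Let $m=\lfloor n^{c_0}\rfloor$. Let $\cN$ have budget $B$, at most $m$ vertices, at most $m$ edges, and intensities in $[1/m,m]$. In polynomial time we can sample $G$ from the Chung-Lu model and choose costs and one seed so that, with probability $1-o(1)$:
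\begin{itemize}
\item[(a)] if $\cN$ is $\delta$-complete, then $\OPT(p^+)\le\delta n+O(n^{1-c_0})$ for budget $B$;
\item[(b)] if $\cN$ is $\alpha$-sound with $\alpha\le n$, then $\Inf(p,F)=\Omega(n)$ whenever $c(F)<\alpha B/2$.
\end{itemize}
\end{lemma}

\begin{proof}
We expose the pairs of $G$ gradually, marking vertices as \emph{used} when they join the construction.

\emph{Step 1: growth.} Fix $d_1$ with $1/p^2<d_1<d$. Call a vertex \emph{light} if its weight is at most a large constant $T$. Then $W^{-1}\sum_{v\text{ light}}w_v^2$ exceeds $d_1$ by a positive constant. In particular $n\le W\le T^2n$.

Let $\epsilon_0>0$ be a small constant, and suppose that at most $\epsilon_0n$ vertices are used. Let $Z$ be a set of used light vertices, of total weight $y\le\epsilon_0n$, whose pairs with unused vertices are unexposed. An unused light vertex $u$ has a neighbor in $Z$ with probability at least $(1-T\epsilon_0)w_uy/W$. By Lemma~\ref{lem:chernoff}, there is a constant $\zeta>0$ such that
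\begin{equation}\label{eq:growth}
\Pr[\text{the unused light neighbors of $Z$ weigh less than }d_1y]\le e^{-\zeta y}.
\end{equation}
The same bound holds for neighbors along open edges, with $pd_1>1$ in place of $d_1$.

\emph{Step 2: regular trees.} Put $\kappa_1=\prod_{\ell\ge0}(1-e^{-\zeta d_1^\ell})>0$. For a large constant integer $b$, put
\[
\Delta'=\lceil d_1^b/T\rceil,\qquad\Delta=\lfloor\kappa_1\Delta'/4\rfloor,\qquad\pi=p^b .
\]
Since $p^2d_1>1$, we can ensure that $(\Delta\pi)^2\ge2\Delta'$.

We define a \emph{test of height $h$} at a light vertex $z$. A test of height $0$ passes and exposes nothing. For $h\ge1$, grow $b$ generations from $z$. To form generation $\ell$, scan the unused light vertices and recruit those adjacent to generation $\ell-1$, giving each one parent. Stop once the recruits weigh at least $d_1^\ell$. The test fails if this weight is not reached. By \eqref{eq:growth}, all $b$ generations are completed with probability at least $\kappa_1$. In that case run tests of height $h-1$, in turn, at $\Delta'$ vertices of the last generation. The test passes if at least $\Delta$ of these pass.

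A test uses $O(\Delta'^h)$ vertices. While at most $\epsilon_0n$ vertices are used, it passes with conditional probability at least $\kappa_1/2$. This follows by induction, since $\Pr[\mathrm{Bin}(\Delta',\kappa_1/2)\ge\Delta]\ge1/2$ for large $b$. A passed test yields a tree with distinguished \emph{nodes} at levels $0,\dots,h$. Each node of level less than $h$ has $\Delta$ descendant nodes on the next level, each $b$ edges below it. Pairs of leaves, and pairs of a leaf with an unused vertex, remain unexposed.

Let $j=\lfloor(1-c_1)\log n/\log\Delta'\rfloor$. For a small constant $c_1>0$,
\begin{equation}\label{eq:crown}
\Delta'^{\,j}\le n^{1-c_1}\qquad\text{and}\qquad(\Delta\pi)^{2j}\ge n^{1+c_1}.
\end{equation}
A \emph{crown} is the subtree below a node of level $h-j$, which we call its \emph{base}. A leaf of a crown is \emph{reached} if its tree path to the base is open at probability $p$. The number $Y$ of reached leaves has mean $(\Delta\pi)^j$. Two leaves whose last common node is $i$ levels below the base are both reached with probability at most $\pi^{2j-i-1}$. Hence $\mathbb EY^2\le\pi^{-1}(\mathbb EY)^2\sum_{i\ge0}(\Delta\pi)^{-i}$. Call the crown \emph{alive} if $Y\ge\mathbb EY/2$. By the Paley--Zygmund inequality, this has probability at least a constant $\kappa_2>0$.

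\emph{Step 3: the instance.} Let $h_0=\lceil\log_\Delta(m+1)\rceil$. Choose a constant $C_2$ with $\pi^{4h_0}\ge m^{-C_2}$, and put $M=\lceil m^{2C_2+5}\rceil$. For each vertex $a$ of $\cN$ and each $i\le M$ we build a tree $(a,i)$. Its \emph{top} consists of levels $0,\dots,h_0$. One node of level $h_0$ is the base of a crown, called the \emph{anchor}. For each edge $e$ at $a$, a different node of level $h_0$ is the \emph{port} for $e$. A path, called a \emph{stem}, leads from this port to the base of a further crown.

For $e=aa'$, the \emph{link} $(e,i)$ consists of the two stems and two crowns for $e$ in the trees $(a,i)$ and $(a',i)$. Its \emph{approaches} are the two tree paths from its ports to the anchor bases. Let $u_{e,i}$ be the probability that both approaches are open, and $r_{e,i}$ the probability that both stems are open. We will arrange that
\begin{equation}\label{eq:tune}
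\pi^{5}\mu_e/12\le Mu_{e,i}r_{e,i}\le\mu_e/12 .
\end{equation}

To do so, increase $h_0$ by one, adjusting $C_2$ and $M$ accordingly. Place the anchor below one node of level $1$ and all ports below another. Then $\pi^{4h_0}\le u_{e,i}\le\pi^{4h_0-4}$. So we can fix in advance stem lengths, all positive multiples of $b$, that give \eqref{eq:tune}. They are $O(\log m)$, and $r_{e,i}\le m^{1+C_2}/M$.

The crowns of one tree now have to start at different depths, so we modify the test. Use the height-$h_0$ test for the top, but replace its height-$0$ tests by the following \emph{basic test} at $z$. Let $h_1=O(\log m)$ be the largest number of levels in a stem. First run a test of height $j$ at $z$ if $z$ is to be an anchor base, or a test of height $j+h'$ if $z$ is to be a port whose stem has $h'\le h_1$ levels. Then keep one path of $h'$ levels and the crown below it. A node with no role passes at once. Roles are assigned by position: at every node, the descendant being tested is a candidate for the first of the $\Delta$ positions not yet filled. Every basic test passes with conditional probability at least $\kappa_1/2$, whatever its role, so the induction of Step 2 is unchanged.

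Repeating failed tests from fresh roots, $O(mM)$ attempts produce all the trees with probability $1-o(1)$. By \eqref{eq:crown} they use $m^{O(1)}n^{1-c_1}$ vertices. Choose $c_0$ so small that this is at most $n^{1-c_0}$, and that the stems and approaches of each link have at most $\log n$ edges in total.

Now expose the rest of $G$. Call two crowns \emph{wired} if they belong to one link, or are anchors of the same vertex of $\cN$. The \emph{kept} edges are:
\begin{itemize}
\item the tree edges of the tops, stems and crowns;
\item the edges of $G$ between leaves of wired crowns;
\item the edges among unused vertices, and between unused vertices and leaves of anchors of $t$.
\end{itemize}
All other edges cost $0$. For each link $(e,i)$ with $e$ of cost $1$, one stem edge costs $1/M$. Every other kept edge costs $nB$. The seed is the base of one anchor of $s$.

\emph{Step 4: proof of (a).} Let $F^*$ witness completeness. Delete all edges of cost $0$, and the cheap edge of every link of every $e\in F^*$. This costs at most $B$. Passing from $p$ to $p^+$ multiplies $r_{e,i}$ and $u_{e,i}r_{e,i}$ by at most $3$.

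Call a link \emph{leaky} if both its stems are open. The probability that some tree has two leaky links is at most $Mm^2(3m^{1+C_2}/M)^2=O(1/m)$. Suppose that no tree does. Consider an open path from the seed, stopped when it first meets an anchor of $t$. A link is attached to the rest of the graph only at its ports, so every link that the path crosses is leaky. On each side of such a link, the path can leave the top only through the anchor base. Thus both approaches are open too. We obtain a route from $s$ to $t$ in $\cN-F^*$ in which every edge has a link with open stems and approaches.

Condition on the percolation in the tops. For each $e$, sum the probabilities of being leaky over the links of $e$ with open approaches. The terms are independent and at most $3m^{-4}$, and the mean is at most $\mu_e/4$ by \eqref{eq:tune}. By Lemma~\ref{lem:chernoff}, these sums are at most $\mu_e/2$ for all $e$, except with probability $O(1/m)$. Then the edges $e$ have a link with open stems and approaches independently, with probabilities at most $1-e^{-\mu_e}$. So the outbreak meets an anchor of $t$ with probability at most $\delta+O(1/m)$. Otherwise it is confined to the used vertices. This proves (a).

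\emph{Step 5: proof of (b).} Let $\mathcal E$ be the following event for percolation on the kept edges. Any two wired alive crowns have an open edge between their reached leaves, and the reached leaves of each alive anchor of $t$ are connected through unused vertices to $\Omega(n)$ vertices.

Condition on the trees and their percolation, and consider the remaining randomness of both $G$ and the disease. By \eqref{eq:crown}, the first requirement fails for a given pair with probability at most $(1-p/W)^{n^{1+c_1}/4}=e^{-\Omega(n^{c_1})}$. For the second, iterate the open-edge form of \eqref{eq:growth}, starting from the at least $\sqrt n$ reached leaves. The growth continues until $\Omega(n)$ vertices are found, except with probability $ne^{-\zeta\sqrt n}$. By a union bound and Markov's inequality, with probability $1-o(1)$ the sampled instance has $\Pr[\mathcal E]=1-o(1)$. Fix such an instance.

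Let $c(F)<\alpha B/2$. The only kept edges in $F$ are cheap stem edges. Let $F'$ consist of the edges $e$ of $\cN$ for which $F$ cuts at least half of the links. Then $F'$ costs less than $\alpha B$.

Reveal the percolation in the tops and anchors. Call a link \emph{ready} if it is uncut, its approaches are open, and the anchors of both its trees are alive. For $e\notin F'$, the sum of $r_{e,i}$ over ready links has independent terms, and its mean is at least $\kappa_2^2\pi^5\mu_e/24$. By Lemma~\ref{lem:chernoff}, with probability $1-o(1)$ all these sums are at least half of this bound. With probability at least $\kappa_2-o(1)$, the anchor of the seed is alive as well. Condition on such an outcome.

A ready link \emph{fires} if its stems are open and its two crowns are alive. Links fire independently, with probabilities at least $\kappa_2^2r_{e,i}$. Put $\kappa=\kappa_2^4\pi^5/48$. Each $e\notin F'$ then has a firing link with probability at least $1-e^{-\kappa\mu_e}$, independently. By soundness, with probability at least $1/2$ these edges connect $s$ to $t$ in $\cN$. On $\mathcal E$, the alive anchors of any one vertex of $\cN$ are connected to each other, and a firing link connects the anchors at its ends. So the outbreak reaches an alive anchor of $t$, and from there $\Omega(n)$ vertices. This happens with probability at least $\kappa_2/2-o(1)$.
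\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Given a formula on $\nu$ variables, construct $X$ with $\nu\le N\le\nu^{O(1)}$, taking disjoint copies if necessary. Put $n=2^{\lceil\sqrt\nu\rceil}$, so that $\log N=\Theta(\log\log n)$. Take $\kappa$ and $c_0$ from Lemma~\ref{lem:embed}. Apply Lemma~\ref{lem:network} with $k=\lfloor c'\log n/\log N\rfloor$, where the constant $c'>0$ is small enough for Lemma~\ref{lem:embed} to apply to the resulting network. Then $g^k=n^{\Theta(1/\log\log n)}$ and $N^{-k}=n^{-\Theta(1)}$.

With probability $1-o(1)$, the instance given by Lemma~\ref{lem:embed} behaves as follows. If the formula is satisfiable, then $\OPT(p)\le\OPT(p^+)\le n^{1-\Omega(1)}$. If it is not, every set of cost less than $g^kB/2$ leaves an expected outbreak of $\Omega(n)$. For small $c$, an algorithm as in the theorem returns in the first case a set of cost less than $g^kB/2$ with expected outbreak $o(n)$. We can check the cost directly and estimate the outbreak by sampling. This decides 3SAT with bounded error in time $n^{O(1)}=2^{O(\sqrt\nu)}$, contrary to the randomized ETH.
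\end{proof}

\section{Conclusions and Future Work}

On light-tailed Chung-Lu networks, large epidemics become possible at $p=1/d$, but approximately optimal control becomes intractable only at $p=1/\sqrt d$. Three questions remain. First, we have not removed the slack $\eta$, so the exceptional probabilities in Corollary~\ref{cor:generic} are not covered. Second, for $\beta>3$ with polynomially large maximum weight, Theorem~\ref{thm:neg} applies but Theorem~\ref{thm:pos} does not. We suspect that large hubs lower the threshold in this case. Third, our lower bound uses costs that depend on the graph, and it says nothing about unit costs on random networks.

\appendix

\section{The \minode{} Problem}\label{app:node}

In \minode{} we vaccinate non-seed vertices, which removes their incident edges. Theorems~\ref{thm:pos} and~\ref{thm:det} and Corollary~\ref{cor:generic} hold for this problem with arbitrary vertex costs. Use variables $x_v$, sum them over the non-seed vertices of each path, and vaccinate $\{v:x_v\ge\epsilon/L\}$. A path from $I_0$ with at most $L$ edges has at most $L$ non-seed vertices. Vaccination only sets some edge probabilities to zero, so Theorem~\ref{thm:short} applies. The rest of the proof is unchanged.

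\section{Auxiliary Lemmas}

\begin{lemma}[Chernoff, Hoeffding]\label{lem:chernoff}
Let $X$ be a sum of $N$ independent variables in $[0,b]$, and let $\mu_-\le\mathbb EX\le\mu_+$. For $0<\delta\le1$ and $t>0$,
\begin{gather*}
\Pr[X\le(1-\delta)\mu_-]\le e^{-\delta^2\mu_-/(2b)},\qquad
\Pr[X\ge(1+\delta)\mu_+]\le e^{-\delta^2\mu_+/(3b)},\\
\Pr[|X-\mathbb EX|\ge tN]\le2e^{-2Nt^2/b^2}.
\end{gather*}
\end{lemma}

\end{document}
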